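\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\Ex{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\calC{\mathcal{C}}
\def\calF{\mathcal{F}}
\def\abs#1{\lvert #1\rvert}
\def\norm#1{\lVert #1\rVert}

\begin{document}

\title{Weak KAM theory for N-body problems:\\
optimal constants and infinitely many bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For N-body problems with potential $1/r^{2\kappa}$, $0<\kappa<1$, Maderna
proved a H\"older estimate for the action potential and deduced a weak KAM
theorem. We find the best constant in that estimate, and all the extremal
pairs of configurations, in every dimension $d\geq 2\kappa+2$. This includes
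the Newtonian problem in space. For all $d>2\kappa$ we determine the constant
up to an explicit factor, and we bound it independently of the number of
bodies. We then prove the weak KAM theorem for any finite or countable family
of bodies of finite total mass, at every nonnegative energy, and we obtain an
invariant solution as a large time limit of the Lax-Oleinik semigroup. For
$d\geq2$ we also extend Marchal's theorem to infinitely many bodies. It follows
that such systems have collision-free motions with any initial configuration
and any bounded family of asymptotic velocities.
\end{abstract}

\section{Introduction}

Fix $\kappa\in(0,1)$ and a Euclidean space $(E,\norm{\cdot})$ of dimension
$d>2\kappa$. This leaves out only the collinear problem with $\kappa\geq1/2$,
for which no estimate can be uniform in the number of bodies (see section
\ref{newton}). We consider $N$ point masses $m_i>0$, where $2\leq N\leq\infty$
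and $M=\sum m_i<\infty$. The configurations $x=(x_i)$, $x_i\in E$, with finite
moment of inertia
\[\abs{x}^2=\sum_i m_i\norm{x_i}^2\]
form a separable Hilbert space $X$, which is $E^N$ when $N$ is finite. We also
write $\norm{x}_\infty=\sup\norm{x_i}$, so that
$\abs{x}\leq M^{1/2}\norm{x}_\infty$. A configuration is a \textsl{total
collision} if all the $x_i$ coincide. The potential function, and the action of
a curve $\gamma$ of class $H^1$ in $X$, are
\[U(x)=\sum_{i<j}m_im_j\,r_{ij}^{-2\kappa},\qquad
A(\gamma)=\int\Big(\frac12\abs{\dot\gamma}^2+U(\gamma)\Big)\,dt,\]
where $r_{ij}=\norm{x_i-x_j}$. Both take values in $(0,+\infty]$. The equations
of motion are
\begin{equation}\label{eq.motion}
\ddot\gamma_i=2\kappa\sum_{j\neq i}m_j\,
\frac{\gamma_j-\gamma_i}{r_{ij}^{2\kappa+2}}\,.
\end{equation}
For $N=\infty$ the potential is infinite on a dense subset of $X$, and the
series in \eqref{eq.motion} may diverge even when there is no collision.

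We will use the exponents
\[\beta=\frac1{1+\kappa},\qquad\theta=2\beta-1=\frac{1-\kappa}{1+\kappa},\]
which are $2/3$ and $1/3$ in the Newtonian case $\kappa=1/2$. Replacing
$\gamma(t)$ by $\lambda^\beta\gamma(t/\lambda)$ multiplies the action by
$\lambda^\theta$. Throughout the paper, $C$ and $c$ denote positive constants
which \textsl{depend only on $d$, $\kappa$ and $M$}. Their values may change
from one line to the next.

\subsection{The action potential and its minimizing curves.}

Let $\calC(x,y,T)$ be the set of curves $\gamma\in H^1([0,T],X)$ going from $x$
to $y$, and put
\[\phi(x,y,T)=\inf_{\gamma\in\calC(x,y,T)}A(\gamma),\qquad
\phi(x,y)=\inf_{T>0}\phi(x,y,T).\]
A curve which realizes the first infimum is called \textsl{globally
minimizing}. The second infimum is the \textsl{action potential}. For finite
$N$, Maderna \cite[theorems 1 and 2, proposition 9]{Mad} proved that
\begin{equation}\label{eq.maderna}
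\phi(x,y,T)\leq K\big(T^{-1}R^2+TR^{-2\kappa}\big),\qquad
\phi(x,y)\leq K\,\norm{x-y}_\infty^{1-\kappa},
\end{equation}
for any $R>\norm{x-y}_\infty$. These estimates underlie the weak KAM theory of
the problem, including the construction of hyperbolic motions by Maderna and
Venturelli \cite{MV20}. Their proof uses cluster partitions, which bring powers
of $(48N)^N$ into the constant $K$. Assouline and Mazzucchelli \cite{AM}
recently gave another proof of a H\"older bound, for a class of superharmonic
potentials, by averaging over random broken lines. They take $N$ finite and do
not keep track of the constants.

Our first two results give the optimal form of \eqref{eq.maderna}. Let
\[U_0=\inf\{U(x)\mid\abs{x}=1\},\qquad
\varpi=2\int_0^1\frac{s^\kappa\,ds}{\sqrt{1-s^{2\kappa}}}\,,\]
so that $\varpi=\pi$ in the Newtonian case. For $k>0$ define
\[\mu(k)=\frac1\theta\Big(k\,(\varpi^2/2)^\kappa\Big)^\beta,\qquad
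\eta(k)=\frac{\varpi^\kappa\sqrt{2k}}{1-\kappa}\,.\]
Finally, set
\[\Lambda=1\ \text{ if }d\geq2\kappa+2,\qquad
\Lambda=\frac d{d-2\kappa}\Big(\frac d{d+2}\Big)^\kappa\ \text{ otherwise.}\]

\begin{theorem}\label{thm.bound}
Let $2\leq N\leq\infty$. Then $0<U_0\leq\frac d{2(d-2\kappa)}M^{2+\kappa}$, and
for all $x,y\in X$ and $T>0$,
\[\phi(x,y,T)\leq\frac{\abs{x-y}^2}{2T}+\mu(\Lambda U_0)\,T^\theta.\]
If $x$ and $y$ are total collisions, then
$\phi(x,y,T)=\abs{x-y}^2/2T+\mu(U_0)T^\theta$. If $d\geq2\kappa+2$, the
inequality is strict for every other pair.
\end{theorem}

Since $T^\theta\leq\max\{T^{-1}R^2,TR^{-2\kappa}\}$ for every $R>0$, this
contains the first estimate in \eqref{eq.maderna}, with a constant which does
not depend on $N$.

\begin{theorem}\label{thm.holder}
Let $2\leq N\leq\infty$. For all $x,y\in X$,
\[\phi(x,y)\leq\eta(\Lambda U_0)\,\abs{x-y}^{1-\kappa}.\]
If $x$ and $y$ are total collisions, then
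$\phi(x,y)=\eta(U_0)\abs{x-y}^{1-\kappa}$. If $d\geq2\kappa+2$, the inequality
is strict for every other pair with $x\neq y$.
\end{theorem}

Thus the best H\"older constant is $\eta(U_0)$ when $d\geq2\kappa+2$. For the
norm used in \eqref{eq.maderna} it is $M^{(1-\kappa)/2}\eta(U_0)$, because
$\abs{x-y}=M^{1/2}\norm{x-y}_\infty$ for total collisions. When $d<2\kappa+2$
we determine the best constant only up to the factor $\Lambda^{1/2}$, which is
$2^{1/4}$ for the planar Newtonian problem.

\begin{corollary}\label{cor.newton}
For the Newtonian problem in three-dimensional space,
\[\phi(x,y)^2\leq8\pi\,U_0\,\abs{x-y}
\leq8\pi\,(3/5)^{3/2}M^{5/2}\,\abs{x-y}.\]
No number smaller than $8\pi(3/5)^{3/2}$ makes the last bound valid for all
finite $N$.
\end{corollary}

For finite $N$ and $d\geq2$, globally minimizing curves have no collisions at
interior times. This is the theorem of Marchal \cite{Mar}, Chenciner
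\cite{Che}, and Ferrario and Terracini \cite{FT}. A quantitative version for
free time minimizers is proved in \cite{AM}. For our potentials it requires
$d\geq2\kappa+2$, and its constants depend on the whole finite system. The next
theorem controls each body, however light, by constants which involve the other
bodies only through the total mass.

\begin{theorem}\label{thm.marchal}
Let $2\leq N\leq\infty$. Each set $\calC(x,y,T)$ contains a globally minimizing
curve. If $\gamma$ is such a curve and $v=(y-x)/T$, the following holds.
\begin{enumerate}
\item For every $i$ and all $s,t\in[0,T]$,
\[\norm{\gamma_i(t)-\gamma_i(s)-(t-s)v_i}\leq C\,\abs{t-s}^\beta.\]
\item If $d\geq2$, $i\neq j$ and $0<\tau\leq\min\{t,T-t\}$, then
\[r_{ij}(t)\geq c\,\tau^\beta
\left(\frac{m_i+m_j}{1+\tau^{1-\beta}\norm{v_i-v_j}}\right)^{1/(1-\kappa)}.\]
\item If $d\geq2$ and $\norm{v}_\infty<\infty$, then each $\gamma_i$ is of
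class $C^2$ on $(0,T)$ and satisfies \eqref{eq.motion}. The series converges
absolutely and locally uniformly in time.
\end{enumerate}
\end{theorem}

The averaging of perturbed paths used in all these proofs is Marchal's idea.
In theorem \ref{thm.bound} it loses nothing when $d\geq2\kappa+2$, because we
perturb by a rotated homothetic motion of a minimal configuration. In part 2 of
theorem \ref{thm.marchal} we displace a single body, as in \cite{Mar,AM}. In
place of a sphere we use a distribution with a heavy tail, which lowers the
potential even when it is not superharmonic.

\subsection{The weak KAM theorem.}

The Lax-Oleinik semigroup acts on functions $u:X\to\R$ by
\[T^-_tu(x)=\inf\{u(y)+\phi(x,y,t)\mid y\in X\}.\]
We call $u$ a \textsl{weak KAM solution of energy $h$} if $u\leq T_t^-u+ht$ for
all $t>0$, and every $x\in X$ is the origin of a \textsl{calibrated ray}. This
means a curve $\gamma:[0,+\infty)\to X$ such that $\gamma(0)=x$ and
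\[u(x)=u(\gamma(t))+A(\gamma|_{[0,t]})+ht\qquad\text{for all }t>0.\]
Such a function satisfies $T_t^-u=u-ht$, and it is a viscosity solution of
$\frac12\abs{d_xu}^2-U(x)=h$ (proposition \ref{prop.visc}). For finite $N$ and
$h=0$ these functions are exactly the fixed points of the semigroup
\cite[proposition 15]{Mad}.

Theorem 3 of \cite{Mad} provides, for finite $N$, a solution of energy zero
which is invariant under the isometries of $E$. It is obtained from the
Schauder-Tykhonov theorem. Homogeneous solutions were later found in
\cite{Mad13}. Solutions of Busemann type were studied in \cite{PS}, and
rotation invariant solutions were built from them in \cite{Per}. We remove the
finiteness of $N$, and we replace the fixed point argument by the convergence
of the semigroup applied to the zero function. On compact manifolds the
convergence of the semigroup is a theorem of Fathi \cite{Fat}. In the present
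setting it seems to be new for finite $N$ as well.

\begin{theorem}[invariant weak KAM]\label{thm.wkam}
Let $2\leq N\leq\infty$. The limit
\[u_0=\lim_{t\to+\infty}\Big(T_t^-0-\tfrac12\,\mu(U_0)\,(2t)^\theta\Big)\]
exists, uniformly on compact subsets of $X$, and is a weak KAM solution of
energy zero. It is invariant under the isometries of $E$ and the permutations
of equal masses, and it is homogeneous of degree $1-\kappa$. Moreover, it is
the smallest weak KAM solution of energy zero which is bounded below by
\[w(x)=-\frac{\sqrt{2U_0}}{1-\kappa}\,\abs{x}^{1-\kappa}.\]
\end{theorem}

We can also prescribe the asymptotic velocities of the bodies.

\begin{theorem}\label{thm.energy}
Let $2\leq N\leq\infty$. For each $a\in X$ there is a weak KAM solution $u_a$
of energy $\abs{a}^2/2$ such that
\[\abs{u_a(x)-u_a(y)+\langle a,x-y\rangle}\leq C\,\abs{x-y}^{1-\kappa}
\qquad\text{for all }x,y\in X.\]
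Every calibrated ray of $u_a$ satisfies
\begin{equation}\label{eq.ray}
\norm{\gamma(t)-\gamma(0)-ta}_\infty\leq C\,t^\beta\qquad\text{for all }t\geq0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor.motions}
Let $2\leq N\leq\infty$ and $d\geq2$. Given $x,a\in X$ with
$\norm{a}_\infty<\infty$, there is a curve starting at $x$ which satisfies
\eqref{eq.ray} and is, for $t>0$, a classical solution of \eqref{eq.motion}
without collisions. If $a=0$, then $\dot\gamma_i(t)\to0$ as $t\to+\infty$ for
every $i$, and
\[r_{ij}(t)\geq c\,(m_i+m_j)^{1/(1-\kappa)}\,t^\beta\qquad
\text{for all }i\neq j,\ t>0.\]
\end{corollary}

The initial positions may, for instance, be dense in a ball. For finite $N$,
the existence of such motions is known from \cite{MV09,MV20,PT} in the
Newtonian case, and from \cite{LYZ,BPT,Wu} for other exponents. These works
also give finer asymptotics than \eqref{eq.ray}, and solutions of positive
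energy of the Hamilton-Jacobi equation appear in \cite{MV20,PT,BPT}. What we
add in the last two statements is the case $N=\infty$, and constants which do
not depend on $N$, $x$, $a$ or the mass ratios. Weak KAM theorems for
infinitely many particles were proved in \cite{GT,GN}, for nonsingular periodic
interactions.

Section \ref{action} deals with the action potential, section \ref{curves} with
the minimizing curves, and section \ref{wkam} with the weak KAM solutions. The
last section makes the Newtonian constants explicit.

\section{Optimal H\"older regularity of the action potential}\label{action}

We first solve the radial problem, and then we prove theorems \ref{thm.bound}
and \ref{thm.holder}. Expectations are denoted by $\Ex$. Among the sets of a
given volume, a centered ball maximizes the integral of $\norm{z}^{-2\kappa}$.
Hence, if $\xi$ is uniformly distributed in the unit ball of $E$, then
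\begin{equation}\label{eq.ball}
\Ex\,\norm{z+\rho\,\xi}^{-2\kappa}\leq b\,\rho^{-2\kappa}
\quad\text{for all }z\in E,\ \rho>0,\qquad\text{where }b=\frac d{d-2\kappa}.
\end{equation}

\subsection{Minimal configurations and the radial problem.}

\begin{lemma}\label{lem.minimal}
We have $0<U_0\leq\frac b2M^{2+\kappa}$, and there is $q\in X$ with $\abs{q}=1$
and $U(q)=U_0$.
\end{lemma}

\begin{proof}
Choose the points $x_i$ independently and uniformly in the unit ball. Then
$\abs{x}^2\leq M$, and $\Ex\,U(x)\leq bM^2/2$ by \eqref{eq.ball}. The upper
bound follows, since $U_0\leq\abs{x}^{2\kappa}U(x)$.

Now let $q$ be a weak limit of a minimizing sequence in the unit sphere. Weak
convergence implies the convergence of each coordinate, so $U(q)\leq U_0$ by
Fatou's lemma. Thus $U_0>0$ and $0<\abs{q}\leq1$. From
$U_0\leq\abs{q}^{2\kappa}U(q)$ we get $\abs{q}=1$ and $U(q)=U_0$.
\end{proof}

For $k>0$ and a real function $r\geq0$ of class $H^1$, we set
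\[B_k(r)=\int\Big(\frac12\dot r^2+k\,r^{-2\kappa}\Big)\,dt.\]
The definition of $U_0$ gives, for every curve $\gamma$ and every such $r$,
\begin{equation}\label{eq.radial}
A(\gamma)\geq B_{U_0}(\abs{\gamma}),\qquad A(rq)=B_{U_0}(r).
\end{equation}
For $\kappa=1/2$, the minimum in the next lemma is the value found by Gordon
\cite{Gor}.

\begin{lemma}\label{lem.radial}
The minimum of $B_k$ under the conditions $r(0)=r(T)=0$ is $\mu(k)T^\theta$. It
is attained by a function $\rho_{k,T}$ which is symmetric about $T/2$. On
$(0,T/2]$, the quotient $\rho_{k,T}(t)/t^\beta$ lies between two positive
numbers independent of $T$.
\end{lemma}

\begin{proof}
The function $\min\{t,T-t\}^\beta$ has finite action, so a minimizer $\rho$
exists by weak compactness and Fatou's lemma. By scaling, the minimum is
$\mu^*T^\theta$ with $0<\mu^*<\infty$, and we may take
$\rho_{k,T}(t)=T^\beta\rho_{k,1}(t/T)$. A zero of $\rho$ at $s\in(0,T)$ would
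give $T^\theta\geq s^\theta+(T-s)^\theta$, which is false. Hence
$\ddot\rho=-2\kappa k\rho^{-2\kappa-1}$ on $(0,T)$. It follows that $\rho$ is
concave and symmetric about $T/2$, and that
\[\tfrac12\dot\rho^2=k\,(\rho^{-2\kappa}-R^{-2\kappa}),\qquad R=\rho(T/2).\]
In particular $\rho^\kappa\dot\rho\to\sqrt{2k}$ as $t\to0$, which together with
the scaling proves the last assertion. Separating variables, we get
$T=\varpi R^{1+\kappa}/\sqrt{2k}$.

Let $B'$ and $B''$ be the kinetic and potential parts of $B_k(\rho)$. The
energy relation gives $B''-B'=kTR^{-2\kappa}$. Since $B_k(\lambda\rho)$ is
minimal at $\lambda=1$, we also have $B'=\kappa B''$. Therefore
$B'+B''=kTR^{-2\kappa}/\theta=\mu(k)T^\theta$.
\end{proof}

\subsection{Proof of theorem \ref{thm.bound}.}

\begin{lemma}\label{lem.Q}
There is a bounded random linear map $Q:E\to E$ such that, for all $z,p\in E$
with $p\neq0$,
\[\Ex\,\norm{Qp}^2=\norm{p}^2,\qquad
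\Ex\,\norm{z+Qp}^{-2\kappa}\leq\Lambda\,\norm{p}^{-2\kappa}.\]
\end{lemma}

\begin{proof}
Let $Q_0$ be distributed according to the Haar measure of $O(E)$. If
$d\geq2\kappa+2$, take $Q=Q_0$. Since $\norm{z+Qp}=\norm{p+Q^{-1}z}$, the
second expectation is the mean of $\norm{\cdot}^{-2\kappa}$ over a sphere
centered at $p$. This function is superharmonic on $E$: it tends to $+\infty$
at the origin, and elsewhere its Laplacian is
$2\kappa(2\kappa+2-d)\norm{\cdot}^{-2\kappa-2}\leq0$. So the mean is at most
$\norm{p}^{-2\kappa}$.

If $d<2\kappa+2$, take $Q=(1+2/d)^{1/2}sQ_0$, where $s\in[0,1]$ is independent
of $Q_0$ and has density $d\,s^{d-1}$. Then $Qp$ is uniformly distributed in
the ball of radius $(1+2/d)^{1/2}\norm{p}$. We conclude using
$\Ex\,s^2=d/(d+2)$ and \eqref{eq.ball}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm.bound}]
The bounds on $U_0$ are in lemma \ref{lem.minimal}. Let $\ell(t)=x+t(y-x)/T$.
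The curves of $\calC(x,y,T)$ are the curves $\ell+\zeta$ with
$\zeta\in\calC(0,0,T)$. Since $\dot\ell$ is constant and $\dot\zeta$ has mean
zero,
\begin{equation}\label{eq.split}
A(\ell+\zeta)=\frac{\abs{x-y}^2}{2T}
+\int_0^T\Big(\frac12\abs{\dot\zeta}^2+U(\ell+\zeta)\Big)\,dt.
\end{equation}
Take $\rho=\rho_{\Lambda U_0,T}$ and $\zeta_i(t)=\rho(t)\,Qq_i$, with the same
map $Q$ for all the bodies. Lemma \ref{lem.Q} gives
$\Ex\abs{\dot\zeta}^2=\dot\rho^2$ and, for $i<j$ and $0<t<T$,
\begin{equation}\label{eq.pair}
\Ex\,\norm{\ell_i-\ell_j+\rho\,Q(q_i-q_j)}^{-2\kappa}
\leq\Lambda\,\rho^{-2\kappa}\norm{q_i-q_j}^{-2\kappa}.
\end{equation}
Summing over the pairs, we get
$\Ex\,U(\ell+\zeta)\leq\Lambda U_0\,\rho^{-2\kappa}$. By Tonelli's theorem, the
expectation of the integral in \eqref{eq.split} is at most
$B_{\Lambda U_0}(\rho)=\mu(\Lambda U_0)T^\theta$. This proves the inequality.

If $x$ and $y$ are total collisions, so is each $\ell(t)$, and then
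$U(\ell+\zeta)=U(\zeta)$. The integral in \eqref{eq.split} becomes $A(\zeta)$.
Its minimum is $\mu(U_0)T^\theta$, by \eqref{eq.radial} and lemma
\ref{lem.radial}.

Finally, suppose that $x_i\neq x_j$ for some pair. As $t\to0$, the left side of
\eqref{eq.pair} stays bounded and the right side tends to infinity. Hence
\eqref{eq.pair} is strict on an interval of time, and the resulting bound for
$\phi(x,y,T)$ is strict. If $y_i\neq y_j$ we argue in the same way near $t=T$.
\end{proof}

\subsection{Proof of theorem \ref{thm.holder}.}

\begin{proof}
If $x=y$, let $T\to0$ in theorem \ref{thm.bound}. Otherwise put
$\delta=\abs{x-y}$. The function $\delta^2/2T+\mu(k)T^\theta$ reaches its
minimum when $T^{1+\theta}=\delta^2/(2\theta\mu(k))$, and the minimum is
\[\frac{(2\theta\mu(k))^{(1+\kappa)/2}}{1-\kappa}\,\delta^{1-\kappa}
=\eta(k)\,\delta^{1-\kappa}.\]
Each of the three assertions now follows from the corresponding one in theorem
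\ref{thm.bound}.
\end{proof}

\section{Globally minimizing curves}\label{curves}

In this section we prove theorem \ref{thm.marchal}.

\subsection{Existence, and estimates for a single body.}

Consider a sequence of curves on $[0,T]$ which start at $x$ and have bounded
action. It is bounded in the Hilbert space $H^1([0,T],X)$, so a subsequence
converges weakly. As $E$ has finite dimension, the path of each body then
converges uniformly. The kinetic part of the action is weakly lower
semicontinuous, and so is the potential part by Fatou's lemma. Since
$\phi(x,y,T)$ is finite by theorem \ref{thm.bound}, globally minimizing curves
exist.

Let $\gamma$ be one of them, and define
\[V_i(t,z)=\sum_{j\neq i}m_j\,\norm{z-\gamma_j(t)}^{-2\kappa}.\]
The terms of $A(\gamma)$ which involve $\gamma_i$ add up to
\begin{equation}\label{eq.onebody}
m_i\int\Big(\frac12\norm{\dot\gamma_i}^2+V_i(t,\gamma_i)\Big)\,dt,
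\end{equation}
and the others have a finite sum. So $\gamma_i$ minimizes this integral, with
fixed ends, on every interval $I\subset[0,T]$. The mass $m_i$ is a mere factor
in \eqref{eq.onebody}, which is why the constants below do not depend on it.
We denote by $v_i(I)$ the mean value of $\dot\gamma_i$ on $I$.

\begin{lemma}\label{lem.onebody}
For every $i$ and every interval $I\subset[0,T]$,
\[\int_I\Big(\frac12\norm{\dot\gamma_i-v_i(I)}^2+V_i(t,\gamma_i)\Big)\,dt
\leq\mu(\Lambda M)\,\abs{I}^\theta.\]
\end{lemma}

\begin{proof}
Let $l:I\to E$ be the affine path with the same ends as $\gamma_i|_I$. Let
$\rho$ be the function $\rho_{\Lambda M,\abs{I}}$ translated to $I$, and let
$e\in E$ be a unit vector. We compare $\gamma_i$ with $l+\rho\,Qe$. By lemma
\ref{lem.Q},
\[\Ex\,V_i(t,l+\rho\,Qe)\leq\Lambda M\rho^{-2\kappa}.\]
Splitting the kinetic term as in \eqref{eq.split}, we see that the integral
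over $I$ in \eqref{eq.onebody} is at most
$\frac12\abs{I}\,\norm{v_i(I)}^2+B_{\Lambda M}(\rho)$. It remains to subtract
$\frac12\abs{I}\,\norm{v_i(I)}^2$ from both sides.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm.marchal}, part 1]
We use Campanato's dyadic argument \cite{Cam}. If $I\subset I'$ and
$\abs{I'}\leq2\abs{I}$, then
\[\abs{I}\,\norm{v_i(I)-v_i(I')}^2
\leq\int_{I'}\norm{\dot\gamma_i-v_i(I')}^2\,dt\leq C\abs{I}^\theta,\]
so $\norm{v_i(I)-v_i(I')}\leq C\abs{I}^{\beta-1}$. Given $I=[s,t]$, choose
intervals $I=I_0\subset\dots\subset I_n=[0,T]$ with
$\abs{I_k}=\min\{2^k\abs{I},T\}$, where $n$ is as small as possible. Since
$v_i(I_n)=v_i$ and $\beta<1$,
\[\norm{v_i(I)-v_i}\leq C\sum_{k\geq0}(2^k\abs{I})^{\beta-1}
\leq C\abs{I}^{\beta-1}.\]
Multiplying by $\abs{I}$ gives the result.
\end{proof}

\subsection{Absence of collisions.}

We will need a classical identity from the study of the
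Hardy-Littlewood-Sobolev inequality \cite{Lie}. For $\kappa=1/2$ it gives the
potentials of the Plummer sphere ($d=3$) and of the Kuzmin disc ($d=2$).

\begin{lemma}\label{lem.plummer}
Let $d\geq2$, and let $Z\in E$ be a random vector with density proportional to
$(1+\norm{p}^2)^{\kappa-d}$. For all $z\in E$ and all $\epsilon,R>0$,
\[\Ex\,\norm{z+\epsilon Z}^{-2\kappa}=(\norm{z}^2+\epsilon^2)^{-\kappa},\qquad
\Prob(\norm{Z}>R)\leq C\,R^{2\kappa-2}.\]
\end{lemma}

\begin{proof}
The density is integrable because $d>2\kappa$, and its tail is at most
$CR^{2\kappa-d}$. This proves the second assertion for $R\geq1$, and for $R<1$
it is trivial.

For the first one we may assume that $\epsilon=1$. The inverse stereographic
projection $\Pi:E\to S^d$ has Jacobian $2^d(1+\norm{p}^2)^{-d}$, and
\[\norm{\Pi(z)-\Pi(p)}^2=\frac{4\norm{z-p}^2}{(1+\norm{z}^2)(1+\norm{p}^2)}\,.\]
Hence $\int_{S^d}\norm{\Pi(z)-\omega}^{-2\kappa}d\omega$ is equal to
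\[2^{d-2\kappa}(1+\norm{z}^2)^\kappa
\int_E\norm{z-p}^{-2\kappa}(1+\norm{p}^2)^{\kappa-d}\,dp.\]
By rotation invariance, the integral over $S^d$ does not change if we replace
$\Pi(z)$ by the pole. The squared distance from the pole to $\Pi(p)$ is
$4/(1+\norm{p}^2)$, so that integral is also equal to
$2^{d-2\kappa}\int_E(1+\norm{p}^2)^{\kappa-d}dp$. Comparing the two values
gives the identity.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm.marchal}, part 2]
Replace $\gamma$ by the curve $s\mapsto\tau^{-\beta}\gamma(t+\tau s)$,
$s\in[-1,1]$. It is globally minimizing, and it satisfies the estimate of part
1 with $\tau^{1-\beta}v$ in place of $v$. Setting
$\nu=\tau^{1-\beta}\norm{v_i-v_j}$, we thus have
\begin{equation}\label{eq.slow}
r_{ij}(s)\leq r_{ij}(0)+\nu\abs{s}+C\abs{s}^\beta.
\end{equation}
Since the roles of $i$ and $j$ can be exchanged, it suffices to prove that
$r_{ij}(0)^{1-\kappa}\geq c\,m_i/(1+\nu)$. As $m_i\leq M$, we may assume that
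$r_{ij}(0)<1$.

We displace the body $j$. Let $\chi(s)=1-\abs{s}$, and for $z\in E$ put
\[P(z)=\int_{-1}^1V_j\big(s,\gamma_j(s)+\chi(s)z\big)\,ds\in[0,+\infty].\]
Compare $\gamma_j$ with the two paths $\gamma_j\pm\chi z$, and average the two
inequalities. The kinetic terms which are linear in $z$ cancel, and
$\frac12\int\dot\chi^2=1$. Since moreover $P\geq0$, and $P(0)\leq C$ by lemma
\ref{lem.onebody}, we obtain
\[P(0)-\tfrac12\big(P(z)+P(-z)\big)\leq\min\{C,\norm{z}^2\}.\]
Now put $z=\epsilon Z$ and take expectations. By lemma \ref{lem.plummer}, the
expectation of the right side is
\[\int_0^C\Prob\big(\norm{Z}>\lambda^{1/2}/\epsilon\big)\,d\lambda
\leq C\,\epsilon^{2-2\kappa}.\]
The same lemma computes the expectation of the left side, and we get
\begin{equation}\label{eq.soft}
\sum_{n\neq j}m_n\int_{-1}^1
\Big(r_{nj}^{-2\kappa}-\big(r_{nj}^2+\epsilon^2\chi^2\big)^{-\kappa}\Big)\,ds
\leq C\,\epsilon^{2-2\kappa}\qquad\text{for all }\epsilon>0.
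\end{equation}
All the integrands are nonnegative, so we may keep only the term $n=i$.

Take any $\epsilon$ with $r_{ij}(0)<\epsilon\leq1$, and let
$\delta=c\,\epsilon^{1+\kappa}/(1+\nu)$. If $c$ is small enough, then for
$\abs{s}\leq\delta$ we have $\chi(s)\geq1/2$, and $r_{ij}(s)\leq3\epsilon$ by
\eqref{eq.slow}. On this interval $\epsilon\chi\geq r_{ij}/6$, so the integrand
is at least $(1-(36/37)^\kappa)(3\epsilon)^{-2\kappa}$. Therefore
\eqref{eq.soft} yields
\[\frac{m_i\,\epsilon^{1-\kappa}}{1+\nu}\leq C\,\epsilon^{2-2\kappa},\]
that is, $\epsilon^{1-\kappa}\geq c\,m_i/(1+\nu)$. We conclude by letting
$\epsilon$ decrease to $r_{ij}(0)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm.marchal}, part 3]
Fix $i$ and a compact interval $I\subset(0,T)$. By part 2 there is $\delta>0$
such that $r_{ij}\geq2\delta$ on $I$ for \textsl{all} $j\neq i$. Since
$\sum m_j<\infty$, the series defining $V_i$ and $\nabla_zV_i$ converge
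absolutely and uniformly for $t\in I$ and $\norm{z-\gamma_i(t)}\leq\delta$.
Both functions are therefore continuous there. The first variation of
\eqref{eq.onebody} gives $\ddot\gamma_i=\nabla_zV_i(t,\gamma_i)$ in the sense
of distributions. The right side is continuous, so $\gamma_i$ is of class $C^2$
and \eqref{eq.motion} holds.
\end{proof}

\section{Weak KAM solutions}\label{wkam}

For $N=\infty$ the balls of $X$ are not compact, and it is not clear a priori
that the semigroup commutes with limits. We will recover compactness from
estimates which hold for all the bodies at once.

\subsection{The Lax-Oleinik semigroup on linear functions.}

Fix $a\in X$ and let $h=\abs{a}^2/2$. For $\gamma\in\calC(x,y,t)$ we put
\[A^a(\gamma)=\int_0^t\Big(\frac12\abs{\dot\gamma-a}^2+U(\gamma)\Big)\,ds
=A(\gamma)-\langle a,y-x\rangle+ht.\]
The functionals $A^a$ and $A$ have the same minimizers in $\calC(x,y,t)$. By
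theorem \ref{thm.bound}, the minimum $\phi^a(x,y,t)$ of $A^a$ satisfies
\begin{equation}\label{eq.phia}
\phi^a(x,y,t)\leq\frac{\abs{y-x-ta}^2}{2t}+C\,t^\theta.
\end{equation}
We will study the function
\[W(t,x)=\inf_{y\in X}\phi^a(x,y,t)
=T_t^-\big(-\langle a,\cdot\rangle\big)(x)+\langle a,x\rangle+ht.\]
Taking $y=x+ta$ shows that $0\leq W(t,x)\leq Ct^\theta$. By the compactness
argument of section \ref{curves}, the infimum is attained by some curve on
$[0,t]$ starting at $x$. We say that this curve is \textsl{optimal} for
$(t,x)$. Optimal curves are globally minimizing.

\begin{proposition}\label{prop.W}
Let $x,y\in X$ and $t>0$.
\begin{enumerate}
\item If $\gamma$ is optimal for $(t,x)$, then
$\norm{\gamma(s)-x-sa}_\infty\leq Cs^\beta$ for all $s\in[0,t]$.
\item $\abs{W(t,x)-W(t,y)}\leq C\abs{x-y}^{1-\kappa}$.
\item For all $s>0$,
\[0\leq W(t+s,x)-W(t,x)\leq\frac st\,\big(Ct^\theta+C\abs{a}t^\beta+hs\big).\]
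\end{enumerate}
\end{proposition}

\begin{proof}
(1) The final position is free, so we may compare $\gamma_i$ with the path
$x_i+sa_i+\rho_{\Lambda M,t}(s)\,Qe$. As in lemma \ref{lem.onebody}, this gives
\[\frac12\int_0^t\norm{\dot\gamma_i-a_i}^2\,ds\leq\mu(\Lambda M)\,t^\theta.\]
Hence the mean velocity $v_i$ on $[0,t]$ satisfies
$\norm{v_i-a_i}\leq Ct^{\beta-1}$. By part 1 of theorem \ref{thm.marchal},
\[\norm{\gamma_i(s)-x_i-sa_i}\leq Cs^\beta+Cs\,t^{\beta-1}\leq Cs^\beta.\]

(2) Suppose that $x\neq y$ and let $s=\abs{x-y}^{1+\kappa}$, so that
$s^\beta=\abs{x-y}$ and $s^\theta=\abs{x-y}^{1-\kappa}$. If $t\leq s$, both
values of $W$ lie in $[0,Cs^\theta]$. If $t>s$, let $\gamma$ be optimal for
$(t,x)$. By (1) we have $\abs{\gamma(s)-y-sa}\leq Cs^\beta$. Going from $y$ to
$\gamma(s)$ in time $s$ and then following $\gamma$, we deduce from
\eqref{eq.phia} that
\[W(t,y)\leq\phi^a(y,\gamma(s),s)+W(t,x)\leq Cs^\theta+W(t,x).\]
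The same holds with $x$ and $y$ exchanged.

(3) The first inequality holds because the integrand of $A^a$ is positive. For
the second one, let $\gamma$ be optimal for $(t,x)$ and let $\lambda=1+s/t$.
The curve $\gamma(\cdot/\lambda)$ is defined on $[0,t+s]$, hence
\begin{align*}
W(t+s,x)&\leq\int_0^t\Big(\frac1{2\lambda}
\abs{\dot\gamma-a-(\lambda-1)a}^2+\lambda\,U(\gamma)\Big)\,d\tau\\
&\leq\lambda\,W(t,x)+(\lambda-1)\abs{a}\,\abs{\gamma(t)-x-ta}
+(\lambda-1)^2ht.
\end{align*}
We conclude using (1) and $W(t,x)\leq Ct^\theta$.
\end{proof}

\subsection{Proof of theorem \ref{thm.energy}.}

The theorem is the conjunction of the next two statements.

\begin{proposition}\label{prop.limit}
Every sequence $t_n\to+\infty$ has a subsequence along which the functions
$f_n=W(t_n,\cdot)-W(t_n,0)$ converge uniformly on compact sets. The limit $f$
satisfies $\abs{f(x)-f(y)}\leq C\abs{x-y}^{1-\kappa}$, and
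$u=f-\langle a,\cdot\rangle$ is a weak KAM solution of energy $h$.
\end{proposition}

\begin{proof}
The space $X$ is separable, so the convergence and the H\"older bound follow
from part 2 of proposition \ref{prop.W} and Ascoli's theorem. Concatenating
curves, we get
\[W(t_n,x)\leq W(t_n+s,x)\leq\phi^a(x,y,s)+W(t_n,y).\]
In the limit,
\begin{equation}\label{eq.dom}
f(x)\leq\phi^a(x,y,s)+f(y)\qquad\text{for all }x,y\in X,\ s>0,
\end{equation}
which means that $u\leq T_s^-u+hs$.

Fix $x$, and let $\gamma^n$ be optimal for $(t_n,x)$. By \eqref{eq.phia} and
part 1 of proposition \ref{prop.W}, we have
$A^a(\gamma^n|_{[0,s]})\leq Cs^\theta$ for $s\leq t_n$. After a diagonal
extraction, $\gamma^n$ converges weakly in $H^1([0,s],X)$, for every $s$, to a
curve $\gamma:[0,+\infty)\to X$. Then $\gamma^n_i(s)\to\gamma_i(s)$ for each
$i$. Moreover $\norm{\gamma_i^n(s)-\gamma_i(s)}\leq Cs^\beta$ for all $i$,
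again by part 1. Since $\sum m_i<\infty$, dominated convergence shows that
$\gamma^n(s)\to\gamma(s)$ \textsl{in the norm of $X$}. Hence
$f_n(\gamma^n(s))\to f(\gamma(s))$.

On the other hand, part 3 of proposition \ref{prop.W} gives, for fixed $s$,
\begin{align*}
W(t_n,x)&\geq A^a(\gamma^n|_{[0,s]})+W(t_n-s,\gamma^n(s))\\
&\geq A^a(\gamma^n|_{[0,s]})+W(t_n,\gamma^n(s))-o(1).
\end{align*}
We subtract $W(t_n,0)$ and use the lower semicontinuity of the action to get
$f(x)\geq A^a(\gamma|_{[0,s]})+f(\gamma(s))$. By \eqref{eq.dom} this is an
equality, so $\gamma$ is a calibrated ray of $u$.
\end{proof}

\begin{lemma}\label{lem.ray}
Let $u$ be a weak KAM solution of energy $\abs{a}^2/2$. Suppose that
$f=u+\langle a,\cdot\rangle$ satisfies
$\abs{f(x)-f(y)}\leq K\abs{x-y}^{1-\kappa}$ on $X$ for some $K$. Then every
calibrated ray of $u$ is globally minimizing on each interval $[0,T]$ and
satisfies \eqref{eq.ray}.
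\end{lemma}

\begin{proof}
The first assertion follows from $u\leq T_T^-u+hT$. Let
$v^T=(\gamma(T)-\gamma(0))/T$. Then
\[\frac T2\,\abs{v^T-a}^2\leq A^a(\gamma|_{[0,T]})
=f(\gamma(0))-f(\gamma(T))\leq K\,T^{1-\kappa}\abs{v^T}^{1-\kappa}.\]
Thus $v^T$ stays bounded, and then tends to $a$, as $T\to+\infty$. In
particular $v_i^T\to a_i$ for each $i$. We obtain \eqref{eq.ray} by letting
$T\to+\infty$ in part 1 of theorem \ref{thm.marchal}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor.motions}]
Take a calibrated ray of $u_a$ starting at $x$. By \eqref{eq.ray} we have
$\norm{v^T-a}_\infty\leq CT^{\beta-1}$, so parts 2 and 3 of theorem
\ref{thm.marchal} apply on every interval $[0,T]$. If $a=0$, we get the lower
bound for $r_{ij}(t)$ by taking $\tau=t$ and letting $T\to+\infty$. Equation
\eqref{eq.motion} then gives $\ddot\gamma_i(t)=O(t^{\beta-2})$ for each $i$.
Hence $\dot\gamma_i$ has a limit, which is zero by \eqref{eq.ray}.
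\end{proof}

\subsection{Proof of theorem \ref{thm.wkam}.}

Here $a=0$, so that $W(t,\cdot)=T_t^-0$. We write $B=B_{U_0}$, and we denote by
$\rho_t$ the restriction of $\rho_{U_0,2t}$ to $[0,t]$. By reflection about the
time $t$, the function $\rho_t$ minimizes $B$ on $[0,t]$ under the single
condition $r(0)=0$. Hence \eqref{eq.radial} gives
\begin{equation}\label{eq.W0}
W(t,0)=B(\rho_t)=\tfrac12\,\mu(U_0)\,(2t)^\theta.
\end{equation}
Let $G(r)=\sqrt{2U_0}\,r^{1-\kappa}/(1-\kappa)$, so that $w(x)=-G(\abs{x})$.
Suppose that $r$ is defined on $[0,s]$ and $B(r)<\infty$. Then
$r^{-\kappa}\dot r$ is integrable, so $G(r)$ is absolutely continuous, as one
sees by letting $\epsilon\to0$ in $G(r+\epsilon)$. Completing the square, we
find
\begin{equation}\label{eq.square}
B(r)=G(r(s))-G(r(0))+\frac12\int_0^sg^2\,d\tau,\qquad
g=\dot r-\sqrt{2U_0}\,r^{-\kappa}.
\end{equation}

\begin{lemma}\label{lem.lower}
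For all $x\in X$ and $t>0$ we have $W(t,x)-W(t,0)\geq w(x)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be optimal for $(t,x)$. A suitable multiple of $\tau^\beta$
satisfies $g=0$, and goes from $0$ to $\abs{x}$ with action $G(\abs{x})$.
Follow it by $\abs{\gamma}$. The resulting function starts at $0$ and is
defined for a time at least $t$. Therefore
$W(t,0)\leq G(\abs{x})+B(\abs{\gamma})\leq-w(x)+W(t,x)$.
\end{proof}

\begin{lemma}\label{lem.upper}
If $u\geq w$ is a weak KAM solution of energy zero, then for every $x\in X$,
\[\limsup_{t\to+\infty}\big(W(t,x)-W(t,0)\big)\leq u(x).\]
\end{lemma}

\begin{proof}
Let $\gamma$ be a calibrated ray of $u$ starting at $x$. We will build a
competitor for $W$ which has the shape of $\gamma$ and the size of $\rho_t$.
Let $r=\abs{\gamma}$, which is positive almost everywhere. Where $r>0$ we put
$\sigma=\gamma/r$ and
\[D=\tfrac12\,r^2\abs{\dot\sigma}^2+r^{-2\kappa}\big(U(\sigma)-U_0\big)\geq0.\]
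Then $A(\gamma)=B(r)+\int D$ on every compact interval. Since $u\geq w$, the
calibration gives
\begin{equation}\label{eq.calib}
A(\gamma|_{[0,s]})-G(r(s))\leq u(x)\qquad\text{for all }s>0.
\end{equation}
Together with \eqref{eq.square}, this shows that
\[\int_0^\infty\Big(D+\frac12\,g^2\Big)\,d\tau\leq u(x)-w(x)<\infty.\]

Next we find the growth of $r$. By theorem \ref{thm.holder}, the function $u$
satisfies the hypothesis of lemma \ref{lem.ray} with $a=0$. Hence
$r(s)\leq\abs{x}+Cs^\beta$. As $\kappa\beta<1/2$, the Cauchy-Schwarz inequality
gives $\int_0^sr^\kappa\abs{g}\,d\tau=O(s^{\kappa\beta+1/2})=o(s)$. Integrating
$r^\kappa\dot r=\sqrt{2U_0}+r^\kappa g$, we see that $r(s)/s^\beta$ has a
positive limit. Choose $s_0>0$ such that $r(s)\asymp s^\beta$ for $s\geq s_0$.
Here $\asymp$ means that the quotient of the two sides lies between positive
numbers which do not depend on any of the time variables.

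Fix $s\geq s_0$. By lemma \ref{lem.radial} we have
$\rho_t(\tau)\asymp\tau^\beta$ on $(0,t]$. So for every large $t$ there is
$s'\in(0,t)$ with $\rho_t(s')=r(s)$, and $s'\asymp s$. Let $t'=t+s-s'$, and
define a curve on $[0,t']$ by
\[\tilde\gamma(\tau)=\gamma(\tau)\ \text{ for }\tau\leq s,\qquad
\tilde\gamma(\tau)=\rho_t(\tau-s+s')\,\sigma(\tau)\ \text{ for }\tau\geq s.\]
For $\tau\in[s,t']$ we have $\tau-s+s'\asymp\tau$, hence
$\rho_t(\tau-s+s')\asymp r(\tau)$. Consequently the function $D$ associated
with $\tilde\gamma$ is at most $K$ times the one associated with $\gamma$,
where $K$ does not depend on $s$ or $t$. Thus
\[W(t',x)\leq A(\gamma|_{[0,s]})+B(\rho_t|_{[s',t]})+K\int_s^\infty D\,d\tau.\]
By \eqref{eq.W0} and \eqref{eq.square},
\[B(\rho_t|_{[s',t]})=W(t,0)-B(\rho_t|_{[0,s']})\leq W(t,0)-G(r(s)).\]
Using \eqref{eq.calib}, we arrive at
\[W(t',x)-W(t,0)\leq u(x)+K\int_s^\infty D\,d\tau.\]
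As $t\to+\infty$ the difference $t'-t$ stays bounded, so $W(t',x)-W(t,x)\to0$
by part 3 of proposition \ref{prop.W}. The lemma follows by letting first $t$
and then $s$ tend to infinity.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm.wkam}]
By proposition \ref{prop.limit} and lemma \ref{lem.lower}, every sequence of
times tending to infinity has a subsequence along which $W(t,\cdot)-W(t,0)$
converges to a weak KAM solution $u\geq w$ of energy zero. By lemma
\ref{lem.upper}, any such limit is equal to
$\limsup_{t\to+\infty}(W(t,\cdot)-W(t,0))$. So the whole family converges, and
by \eqref{eq.W0} its limit is $u_0$. Lemma \ref{lem.upper} also shows that
$u_0$ is the smallest solution above $w$.

The isometries of $E$ and the permutations of equal masses preserve the action.
Hence they preserve $W(t,\cdot)$ and $u_0$. Finally, scaling gives
$W(\lambda^{1+\kappa}t,\lambda x)=\lambda^{1-\kappa}W(t,x)$ for $\lambda>0$,
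and in the limit $u_0(\lambda x)=\lambda^{1-\kappa}u_0(x)$.
\end{proof}

\subsection{The Hamilton-Jacobi equation.}

The following extends proposition 14 of \cite{Mad}. For $N=\infty$ the
potential is only lower semicontinuous, and the subsolution property requires
one more averaging.

\begin{proposition}\label{prop.visc}
Let $u$ be a weak KAM solution of energy $h$, and let $\psi:X\to\R$ be of class
$C^1$. If $u-\psi$ has a local maximum at $x$, then
$\frac12\abs{d_x\psi}^2\leq U(x)+h$. If it has a local minimum at $x$, then
$\frac12\abs{d_x\psi}^2\geq U(x)+h$.
\end{proposition}

\begin{proof}
In the case of a maximum we may assume that $U(x)<\infty$. Take $v\in X$ with
$\norm{v}_\infty<\infty$, take $\epsilon>0$, and put
$R=\norm{v}_\infty+\epsilon$. Let the points $\xi_i$ be independent and uniform
in the unit ball, and set $\sigma(s)=x+s(v+\epsilon\xi)$. Denote by $r_{ij}$
the mutual distances of $x$. If $r_{ij}\geq4sR$, then
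$\norm{\sigma_i(s)-\sigma_j(s)}\geq r_{ij}/2$. Otherwise \eqref{eq.ball} gives
\[\Ex\,\norm{\sigma_i(s)-\sigma_j(s)}^{-2\kappa}\leq b\,(s\epsilon)^{-2\kappa}
\leq b\,(4R/\epsilon)^{2\kappa}\,r_{ij}^{-2\kappa}.\]
By dominated convergence, $\Ex\,U(\sigma(s))\to U(x)$ as $s\to0$. For small $s$
we have
\[\psi(x)-\psi(\sigma(s))\leq u(x)-u(\sigma(s))\leq A(\sigma|_{[0,s]})+hs.\]
Taking expectations, dividing by $s$ and letting $s\to0$, we obtain
\[-d_x\psi(v)\leq\tfrac12\big(\abs{v}^2+\epsilon^2M\big)+U(x)+h.\]
Now let $\epsilon\to0$. The admissible vectors $v$ are dense in $X$, and the
first inequality follows by letting $v$ approach $-\nabla\psi(x)$.

In the case of a minimum, let $\gamma$ be a calibrated ray from $x$, and put
$\delta=\abs{\gamma(s)-x}$. As $s\to0$,
\begin{align*}
\frac{\delta^2}{2s}+\int_0^s\big(U(\gamma)+h\big)\,d\tau
&\leq\psi(x)-\psi(\gamma(s))\leq\big(\abs{d_x\psi}+o(1)\big)\,\delta\\
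&\leq\frac{\delta^2}{2s}+\frac s2\,\big(\abs{d_x\psi}+o(1)\big)^2.
\end{align*}
We cancel $\delta^2/2s$, divide by $s$, and use the lower semicontinuity of
$U$.
\end{proof}

\section{The Newtonian problem}\label{newton}

Let $\kappa=1/2$ and $d=3$. Then $\Lambda=1$ and $\varpi=\pi$, so the optimal
constants are
\[\mu(U_0)=3\,(\pi^2U_0^2/2)^{1/3},\qquad\eta(U_0)=(8\pi U_0)^{1/2}.\]
They are explicit for $N\leq4$. Indeed, let $S=\sum_{i<j}m_im_j$. We have
$\sum_{i<j}m_im_jr_{ij}^2\leq M\abs{x}^2$, with equality when the center of
mass is at the origin. Jensen's inequality then gives
$U_0\geq S^{3/2}M^{-1/2}$, and a centered regular simplex attains this value.
For three unit masses, for example, the optimal estimate is
$\phi(x,y)^2\leq24\pi\abs{x-y}$. For large $N$ we compare the system with a
homogeneous ball.

\begin{proof}[Proof of corollary \ref{cor.newton}]
By theorem \ref{thm.holder}, we must show that $U_0\leq(3/5)^{3/2}M^{5/2}$, and
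that finite systems come arbitrarily close to this value. By homogeneity in the
masses we may assume that $M=1$. The minimum of $F(x)=U(x)+\frac12\abs{x}^2$ on
$X$ is $\frac32U_0^{2/3}$, so we have to compare it with $9/10$.

For a probability measure $\nu$ on $E$, let
\[\calF(\nu)=\frac12\iint\frac{d\nu(z)\,d\nu(z')}{\norm{z-z'}}
+\frac12\int\norm{z}^2\,d\nu.\]
Let $\nu_0$ be the uniform measure on the unit ball. Its Newtonian potential
$V$ equals $(3-\norm{z}^2)/2$ in the ball and $1/\norm{z}$ outside. Thus
$V+\norm{z}^2/2\geq3/2$, with equality in the ball. If $\calF(\nu)$ is finite,
the Coulomb energy of $\nu-\nu_0$ is nonnegative, and this gives the classical
bound
\[\calF(\nu)\geq\int\Big(V+\frac12\norm{z}^2\Big)\,d\nu-\frac12\int V\,d\nu_0
\geq\frac32-\frac35=\frac9{10}=\calF(\nu_0).\]

If the $x_i$ are independent with law $\nu_0$, then
$\Ex\,F(x)\leq\calF(\nu_0)$. Hence $\min F\leq9/10$ for any choice of the
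masses. Conversely, take $N$ masses equal to $1/N$, and let $\nu_N$ be the mass
distribution of a minimizer of $F$. The second moments of these measures are
bounded, so a subsequence converges weakly to a probability measure $\nu$.
Truncate the kernel at a height $K$. It becomes bounded and continuous, and the
diagonal contributes only $K/2N$ to the first term of $\calF(\nu_N)$. Letting
$N\to\infty$ along the subsequence, and then $K\to\infty$, we get
$\liminf\min F\geq\calF(\nu)\geq9/10$.
\end{proof}

The same truncation shows that the hypothesis $d>2\kappa$ cannot be dropped.
Suppose that $d=1$ and $\kappa\geq1/2$, and take $N$ masses equal to $1/N$. If
$U_0$ stayed bounded along a sequence $N\to\infty$, we would obtain a
probability measure on the line with finite energy for the kernel
$\abs{z-z'}^{-2\kappa}$. There is no such measure, so $U_0\to\infty$. For
finite $N$, our proof of the identity
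$\phi(x,y)=\eta(U_0)\abs{x-y}^{1-\kappa}$ between total collisions is valid in
every dimension. Hence in this case no H\"older constant can be uniform in the
number of bodies.

\end{document}
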